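\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Mone}{\mathcal{M}_1}
\newcommand{\Mplus}{\mathcal{M}_+}
\newcommand{\Bb}{\mathcal{B}_b}
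\newcommand{\Peff}{\Pcal_{\mathrm{eff}}}
\newcommand{\Pbar}{\overline{\Pcal}}
\newcommand{\ba}{\mathrm{ba}}
\newcommand{\pv}{\mathrm{pv}}
\newcommand{\costar}{\overline{\mathrm{co}}^{\,*}}
\newcommand{\copv}{\overline{\mathrm{co}}^{\,\pv}}
\newcommand{\Grow}{\mathsf{G}}
\renewcommand{\P}{{\mathsf P}}
\renewcommand{\S}{{\mathsf S}}
\newcommand{\Q}{{\mathsf Q}}
\newcommand{\RR}{{\mathsf R}}
\newcommand{\W}{{\mathsf W}}
\newcommand{\eps}{\varepsilon}

\title{Strong duality for the GROW criterion\\ with unbounded e-variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The GROW value of a null $\Pcal$ against an alternative $\Qcal$ is the best worst-case expected logarithm of an e-variable. \citet{RLRR} expressed it as a minimal relative entropy between finitely additive measures when only \emph{bounded} e-variables are allowed, and asked whether the unrestricted value has a dual representation for all $\Pcal$ and $\Qcal$. We show that it does. It is the minimal relative entropy between the closed convex hulls of $\Pcal$ and $\Qcal$ in the compact space of previsions, and a similar formula holds for REGROW with arbitrary real offsets. No enlargement of the alternative by finitely additive measures can replace these hulls, even on a countable sample space. We then ask when ordinary measures suffice. On a Polish space, for a simple or relatively setwise compact null and \emph{every} analytic alternative, the GROW value is the infimum of the Kullback--Leibler divergence over Bayes mixtures. For atomless nulls, this compactness is necessary if the identity is to hold for all subfamilies of the null. For an arbitrary null and a dominated alternative whose members have finite divergence, finite mixtures suffice and an optimal e-variable exists.
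\end{abstract}

\section{Introduction}

Fix a measurable space $(\Omega,\mathcal F)$, with finite nonnegative measures $\Mplus$ and probability measures $\Mone$. A null $\Pcal$ and an alternative $\Qcal$ are nonempty subsets of $\Mone$. Let $\Ecal$ be the set of e-variables, that is, of measurable $X\colon\Omega\to[0,\infty]$ with $\sup_{\P\in\Pcal}\E_\P[X]\le1$. For an offset $\xi\colon\Qcal\to\R$, we study
\begin{equation}\label{eq:G}
\Grow=\sup_{X\in\Ecal}\inf_{\Q\in\Qcal}\E_\Q[\log X],
\qquad
\Grow_\xi=\sup_{X\in\Ecal}\inf_{\Q\in\Qcal}\bigl(\E_\Q[\log X]-\xi(\Q)\bigr).
\end{equation}
These are the GROW and REGROW values of \citet{GHK}. We write $\Grow(\Pcal,\Qcal)$ when the hypotheses vary, and $\Grow(\Q)$ for the value against a single law $\Q$.

The case of a single law is fully understood. Let $H$ denote relative entropy, and let $\Peff=\{\P\in\Mplus:\int X\,d\P\le1\text{ for all }X\in\Ecal\}$ be the effective null. \citet{LRR} proved that, for all $\Pcal$ and $\Q$,
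\begin{equation}\label{eq:numeraire}
\Grow(\Q)=\min_{\P\in\Peff}H(\Q\mid\P).
\end{equation}
For composite $\Qcal$, the most general result is due to \citet[Theorem~3.1]{RLRR}. It concerns the value $\Grow_b$ obtained by admitting only bounded e-variables in \eqref{eq:G}, and states that
\begin{equation}\label{eq:bounded}
\Grow_b=\min_{\nu\in\costar(\Qcal)}\ \min_{\mu\in\costar(\Pcal)}H_b(\nu\mid\mu).
\end{equation}
Here $\costar$ is the weak-$*$ closed convex hull in the set $\ba_1$ of finitely additive probabilities, and $H_b$ is relative entropy on that set. The same hulls govern minimax testing \citep{LRRtest}.

The gap between $\Grow_b$ and $\Grow$ can be positive, and the known duality theorems for $\Grow$ all carry assumptions. \citet{GHK} require a minimizing pair of priors, together with finiteness and support conditions. \citet[Section~4]{RLRR} require either compactness of $\Qcal$, or an information projection whose likelihood ratio performs well against every member of $\Qcal$. For a simple null $\P$ and convex $\Qcal$, the latter condition holds if all $H(\Q\mid\P)$ are finite, by the Pythagorean inequality of \citet{Topsoe} and \citet{Csiszar}. Without it, \citet[Examples~4.3 and~5.2]{RLRR} find that $\Grow<\inf_{\Q\in\Qcal}H(\Q\mid\P)$ is possible. Their paper closes with the question of whether $\Grow$ has any dual representation valid for all hypotheses. Growth rates for repeated observations have been studied by \citet{RR} and \citet{DS}, but we know of no earlier answer to this question.

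\subsection*{Summary of the results}

\begin{enumerate}
\item Theorem~\ref{thm:main} answers the question. For \emph{all} $\Pcal$ and $\Qcal$, on any measurable space,
\[
\Grow=\min_{\nu\in\copv(\Qcal)}\ \min_{\mu\in\copv(\Pcal)}H(\nu\mid\mu).
\]
The hulls are closed in the space $\pv$ of previsions, which are additive expectations of possibly unbounded functions. The function $H$ is the lower semicontinuous envelope of the usual relative entropy. Theorem~\ref{thm:offset} treats $\Grow_\xi$, with no boundedness condition on either the e-variables or the offset.

\item One would prefer to keep the right-hand side of \eqref{eq:bounded} and merely replace $\costar(\Qcal)$ by a better chosen subset of $\ba_1$. Theorem~\ref{thm:nogo} shows that this is impossible, already for a countable $\Omega$. It also excludes all countably additive enlargements of the two hypotheses.

\item Ordinary measures nevertheless suffice for a large class of nulls. Let $\Omega$ be Polish and $\Pcal$ relatively setwise compact, with closed convex hull $\Pbar$ in total variation. Theorem~\ref{thm:bayes} shows that for every analytic (in particular, every Borel) alternative,
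\[
\Grow=\inf_{\W}\min_{\P\in\Pbar}H(\Q_\W\mid\P),\qquad \Q_\W=\int\Q\,\W(d\Q),
\]
where $\W$ ranges over priors on $\Qcal$. The alternative need not be compact or dominated, and its divergences may be infinite. To our knowledge this is new even for a simple null. It explains the two counterexamples just mentioned: their alternatives are convex, but are not closed under Bayes mixtures.

\item Theorem~\ref{thm:converse} is a converse. A family of atomless laws is relatively setwise compact if and only if each of its subfamilies satisfies the duality with Bayes mixtures against every Borel alternative. For the null $\{N(\theta,1):\theta\in\Theta\}$, the duality holds against every Borel alternative exactly when $\Theta$ is bounded.

\item For an arbitrary null, Theorem~\ref{thm:dominated} gives duality with finite mixtures, and an optimal e-variable for every offset, provided that $\Qcal$ is dominated and $\Grow(\Q)<\infty$ for each $\Q\in\Qcal$. No joint information projection has to exist.
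\end{enumerate}

Several of the tools come from other subjects. Previsions go back to de~Finetti, and versions with infinite values are developed by \citet{SSK}. Functionals that vanish on bounded functions but not on unbounded ones appear in the Orlicz space approach to entropy minimization \citep{Leonard} and to utility maximization \citep{BF}. The proof of the third result adapts the capacitability argument that \citet{ADS} used for the $p$-modulus of a family of measures, $1<p<\infty$. That argument is known to break down for $p=1$ \citep{HKMM}, and the fourth result exhibits a failure of a similar kind.

Section~\ref{sec:prelim} introduces previsions. Section~\ref{sec:main} proves the general duality, and Section~\ref{sec:ca} contains the countably additive results. Section~\ref{sec:examples} collects counterexamples, including the one behind Theorem~\ref{thm:nogo}. The appendix proves the preliminary statements.

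\section{Preliminaries}\label{sec:prelim}

Let $\Bb$ be the bounded measurable functions, and let $\Lcal$ be the measurable functions $f\colon\Omega\to(-\infty,\infty]$ that are bounded below. We set $\E_\Q[\log X]=-\infty$ if $(\log X)^-$ is not $\Q$-integrable. Put $\Gamma=\{f\in\Lcal:e^f\in\Ecal\}$, a convex set. Replacing $X$ by $\eps+(1-\eps)X$ lowers $\log X$ by at most $-\log(1-\eps)$, so
\begin{equation}\label{eq:Gamma}
\Grow_\xi=\sup_{f\in\Gamma}\inf_{\Q\in\Qcal}\bigl(\E_\Q[f]-\xi(\Q)\bigr).
\end{equation}

For $\RR,\S\in\Mplus$, let $H(\RR\mid\S)=\int\log(d\RR/d\S)\,d\RR$ if $\RR\ll\S$, and $H(\RR\mid\S)=\infty$ otherwise. For $\nu,\mu\in\ba_1$, writing $\nu(f)$ for the integral, the entropy in \eqref{eq:bounded} is
\[
H_b(\nu\mid\mu)=\sup_{f\in\Bb}\bigl(\nu(f)-\log\mu(e^f)\bigr);
\]
see \citet[Lemma~2.4]{RLRR}. By the Donsker--Varadhan formula, $H_b=H$ on $\Mone\times\Mone$. For such pairs on a Polish space, the supremum may be restricted to the bounded continuous functions $C_b$ \citep[Lemma~6.2.13]{DZ}.

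\begin{definition}
A \emph{prevision} is a map $\nu\colon\Lcal\to(-\infty,\infty]$ such that
\[
\inf f\le\nu(f)\le\sup f,\qquad \nu(af+bg)=a\nu(f)+b\nu(g)
\]
for all $f,g\in\Lcal$ and $a,b\in(0,\infty)$. The set $\pv$ of previsions carries the topology of pointwise convergence on $\Lcal$. We write $\copv(\mathcal A)$ for the closure of the convex hull of $\mathcal A\subseteq\pv$.
\end{definition}

Previsions are monotone, since $f\le g$ means that $g=f+h$ for some nonnegative $h\in\Lcal$. Addition is continuous on $(-\infty,\infty]$. Hence $\pv$ is closed in $\prod_{f\in\Lcal}[\inf f,\sup f]$, and each $\copv(\mathcal A)$ is compact and convex. We identify $\Q\in\Mone$ with the prevision $f\mapsto\E_\Q[f]$. A prevision restricts on $\Bb$ to an element of $\ba_1$. It is not determined by this restriction, because $\nu(f)$ may exceed $\sup_N\nu(f\wedge N)$.

\begin{definition}[Relative entropy of previsions]
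For $\nu,\mu\in\pv$, set
\[
H(\nu\mid\mu)=\sup\bigl\{\nu(f)-\log\mu(e^f):f\in\Lcal,\ \mu(e^f)<\infty\bigr\}.
\]
If $X_0\in\Lcal$ satisfies $\inf X_0>0$ and $\mu(X_0)<\infty$, define $H(\nu\mid X_0\mu)$ in the same way, with $\mu(X_0e^f)$ in place of $\mu(e^f)$.
\end{definition}

The next result shows that this extension is determined by the classical relative entropy and the topology.

\begin{proposition}\label{prop:envelope}
The function $H$ is lower semicontinuous on $\pv\times\pv$ and agrees with the usual relative entropy on $\Mone\times\Mone$. Every $(\nu,\mu)\in\pv\times\pv$ is the limit of a net $(\Q_\alpha,\P_\alpha)$ in $\Mone\times\Mone$ with $H(\Q_\alpha\mid\P_\alpha)\to H(\nu\mid\mu)$. Thus $H$ is the largest lower semicontinuous extension of relative entropy.
\end{proposition}

We also need a version of the minimax theorem of \citet{Fan} in which the payoff may be $+\infty$.

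\begin{lemma}\label{lem:minimax}
Let $C$ be a nonempty set, $K$ a nonempty compact space, and $F\colon C\times K\to(-\infty,\infty]$ continuous in its second argument. Assume the following.
\begin{enumerate}
\item[(i)] For $\kappa_1,\kappa_2\in K$ and $s\in(0,1)$, some $\kappa\in K$ has $F(\cdot,\kappa)\le sF(\cdot,\kappa_1)+(1-s)F(\cdot,\kappa_2)$.
\item[(ii)] For $f_1,\dots,f_m\in C$ and weights $w_i>0$ with sum one, some $f\in C$ has $F(f,\cdot)\ge\sum_iw_iF(f_i,\cdot)$.
\end{enumerate}
Then $\sup_{f\in C}\min_{\kappa\in K}F(f,\kappa)=\min_{\kappa\in K}\sup_{f\in C}F(f,\kappa)$.
\end{lemma}

Both statements are proved in Appendix~\ref{app:prelim}.

\section{Strong duality for unbounded GROW and REGROW}\label{sec:main}

In this section $\Omega$, $\Pcal$ and $\Qcal$ are arbitrary.

\begin{theorem}\label{thm:main}
As an identity in $[0,\infty]$, with both minima attained,
\begin{equation}\label{eq:main}
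\sup_{X\in\Ecal}\inf_{\Q\in\Qcal}\E_\Q[\log X]=\min_{\nu\in\copv(\Qcal)}\ \min_{\mu\in\copv(\Pcal)}H(\nu\mid\mu).
\end{equation}
\end{theorem}

This is the case $\xi=0$, $X_0=1$ of Theorem~\ref{thm:offset} below. An example shows what previsions retain and finitely additive measures lose.

\begin{example}
On $\{0,1,2,\dots\}$, take the simple null $\P=(\delta_0+\delta_1)/2$ and the alternatives $\Q_n=\delta_n/n+(1-1/n)\delta_0$, $n\ge1$. By \citet[Example~5.1]{RLRR}, $\Grow_b=0$ and $\Grow=\log2$. Let $\nu$ be a cluster point of $(\Q_n)$ in $\pv$, and put $\nu'=(\nu+\Q_1)/2\in\copv(\Qcal)$. On $\Bb$ we have $\nu=\delta_0$ and $\nu'=\P$, which is why the minimum in \eqref{eq:bounded} vanishes. However, for $a>0$ the function $f(n)=an\1_{\{n\ge2\}}$ has $\E_\P[e^f]=1$ and $\nu'(f)=a/2$. So $H(\nu'\mid\P)=\infty$, and $\nu'$ does not contribute to \eqref{eq:main}.
\end{example}

In this example one could repair \eqref{eq:bounded} by discarding part of $\costar(\Qcal)$. The following theorem, proved in Section~\ref{sec:nogo}, shows that no such repair works in general.

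\begin{theorem}\label{thm:nogo}
Let $\Omega$ be countably infinite, with its power set.
\begin{enumerate}
\item[(a)] There is an alternative $\Qcal$ for which no set $\widehat\Qcal\subseteq\ba_1$ satisfies
\begin{equation}\label{eq:nogo}
\Grow(\Pcal,\Qcal)=\inf_{\nu\in\widehat\Qcal}\ \min_{\mu\in\costar(\Pcal)}H_b(\nu\mid\mu)\qquad\text{for all nulls }\Pcal.
\end{equation}
\item[(b)] There are no assignments $\Pcal\mapsto\widehat\Pcal$ and $\Qcal\mapsto\widehat\Qcal$, with $\Pcal\subseteq\widehat\Pcal\subseteq\Mplus$ and $\Qcal\subseteq\widehat\Qcal\subseteq\Mone$, such that $\Grow(\Pcal,\Qcal)=\inf_{\Q\in\widehat\Qcal}\inf_{\P\in\widehat\Pcal}H(\Q\mid\P)$ for all $\Pcal$ and $\Qcal$.
\end{enumerate}
\end{theorem}

We turn to offsets. If $\xi$ is unbounded above, subtracting it from an entropy may produce $\infty-\infty$ in the limit. We avoid this by measuring wealth relative to a fixed bet. Call $X_0\in\Ecal$ a \emph{baseline} for $\xi$ if $\inf X_0>0$ and the function
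\[
\rho(\Q)=\E_\Q[\log X_0]-\xi(\Q)\in(-\infty,\infty]
\]
is bounded below on $\Qcal$. By \eqref{eq:Gamma}, a baseline exists if and only if $\Grow_\xi>-\infty$. If $\xi$ is bounded above, one can take $X_0=1$ and $\rho=-\xi$.

Let $K_\rho$ be the closed convex hull of $\{(\Q,\rho(\Q)):\Q\in\Qcal\}$ in $\pv\times(-\infty,\infty]$. This set is compact, so its projection to $\pv$ is $\copv(\Qcal)$. The lower convex envelope of $\rho$ is
\[
\check\rho(\nu)=\min\{t:(\nu,t)\in K_\rho\},\qquad\nu\in\copv(\Qcal).
\]

\begin{theorem}\label{thm:offset}
Let $\xi\colon\Qcal\to\R$ be any function. If there is no baseline for $\xi$, then $\Grow_\xi=-\infty$. Otherwise, for every baseline $X_0$,
\begin{equation}\label{eq:offset}
\Grow_\xi=\min_{\nu\in\copv(\Qcal)}\ \min_{\mu\in\copv(\Pcal)}\bigl(H(\nu\mid X_0\mu)+\check\rho(\nu)\bigr).
\end{equation}
\end{theorem}

Like the proof of \eqref{eq:bounded}, our proof is a minimax argument. Here that argument controls only those test functions whose exponential moments are bounded over all of $\Pcal$, whereas $H$ involves every function with a finite moment under $\mu$. The following lemma lets us choose $\mu$ so that the two classes coincide.

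\begin{lemma}[Saturation]\label{lem:saturation}
Let $\mu\in\copv(\Pcal)$. For $g\in\Lcal$, set $\mu^*(g)=\mu(g)$ if $\sup_{\P\in\Pcal}\E_\P[g]<\infty$, and $\mu^*(g)=\infty$ otherwise. Then $\mu^*\in\copv(\Pcal)$.
\end{lemma}

\begin{proof}
Take finitely many $g_1,\dots,g_m\in\Lcal$ with $\sup_{\P\in\Pcal}\E_\P[g_i]=\infty$; if there are no such functions, then $\mu^*=\mu$. For $\eta\in(0,1)$, choose $\P_{i,\eta}\in\Pcal$ with $\E_{\P_{i,\eta}}[g_i]\ge m/\eta^2$, and put
\[
\mu_\eta=(1-\eta)\mu+\frac\eta m\sum_{i=1}^m\P_{i,\eta}\in\copv(\Pcal).
\]
As $\eta\downarrow0$, we have $\mu_\eta(g_i)\to\infty$ for each $i$, because $g_i$ is bounded below. If $\sup_{\P\in\Pcal}\E_\P[g]<\infty$, then the numbers $\E_{\P_{i,\eta}}[g]$ are bounded, so $\mu_\eta(g)\to\mu(g)$. Thus every basic neighborhood of $\mu^*$ in $\prod_{f\in\Lcal}[\inf f,\sup f]$ meets the closed set $\copv(\Pcal)$.
\end{proof}

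\begin{proof}[Proof of Theorem~\ref{thm:offset}]
The first assertion was noted above. Fix a baseline $X_0$, and let
\[
c(f)=\log\sup_{\P\in\Pcal}\E_\P[X_0e^f],\qquad C=\{f\in\Lcal:c(f)<\infty\}.
\]
The set $C$ is convex and contains $0$, and $c$ is real-valued on it. We claim that
\begin{equation}\label{eq:reduction}
\Grow_\xi=\sup_{f\in C}\Bigl(\inf_{\Q\in\Qcal}\bigl(\E_\Q[f]+\rho(\Q)\bigr)-c(f)\Bigr).
\end{equation}
The e-variables $X_0e^{f-c(f)}$ give the inequality ``$\ge$''. Conversely, let $X\in\Ecal$ and $\eps\in(0,1)$, and put $X_\eps=(1-\eps)X+\eps X_0$. Define $f=\log(X_\eps/X_0)$ on $\{X_0<\infty\}$ and $f=0$ elsewhere. Then $f\ge\log\eps$ and $X_0e^f=X_\eps$, so $c(f)\le0$ and
\[
\E_\Q[f]+\rho(\Q)=\E_\Q[\log X_\eps]-\xi(\Q)\ge\E_\Q[\log X]-\xi(\Q)+\log(1-\eps).
\]
Letting $\eps\downarrow0$ proves \eqref{eq:reduction}.

On $C\times K$, where $K=K_\rho\times\copv(\Pcal)$, consider
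\[
F(f,(\nu,t,\mu))=\nu(f)+t-\log\mu(X_0e^f).
\]
Since $0<\inf(X_0e^f)\le\mu(X_0e^f)\le e^{c(f)}$, this function is continuous and convex on the compact convex set $K$. Its minimum over $K$ is the expression under the supremum in \eqref{eq:reduction}. It is also concave in $f$. Indeed, for a convex combination $f=\sum_iw_if_i$ and $z_i=\mu(X_0e^{f_i})$, the arithmetic-geometric mean inequality gives
\[
X_0e^f\le\Bigl(\prod_iz_i^{w_i}\Bigr)\sum_i\frac{w_i}{z_i}X_0e^{f_i},
\]
and hence $\mu(X_0e^f)\le\prod_iz_i^{w_i}$. Lemma~\ref{lem:minimax} now yields
\begin{equation}\label{eq:afterminimax}
\Grow_\xi=\min_{(\nu,t,\mu)\in K}\ \sup_{f\in C}F(f,(\nu,t,\mu)).
\end{equation}

The supremum here is at most $H(\nu\mid X_0\mu)+t$. Taking $t=\check\rho(\nu)$ shows that the objective in \eqref{eq:offset} is everywhere at least $\Grow_\xi$. Let $(\nu,t,\mu)$ attain \eqref{eq:afterminimax}, and let $\mu^*$ be given by Lemma~\ref{lem:saturation}. Then $\mu^*(X_0e^f)$ is finite exactly when $f\in C$, and in that case it equals $\mu(X_0e^f)$. Therefore
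\[
H(\nu\mid X_0\mu^*)+\check\rho(\nu)\le\sup_{f\in C}F(f,(\nu,t,\mu))=\Grow_\xi,
\]
so the pair $(\nu,\mu^*)$ attains \eqref{eq:offset}.
\end{proof}

\begin{remark}
If $\Lcal$ is replaced by $\Bb$ throughout, then $\pv$ becomes $\ba_1$ and $H$ becomes $H_b$. Saturation has no effect in that setting, and the proof with $\xi=0$, $X_0=1$ returns \eqref{eq:bounded}.
\end{remark}

\section{Strong duality with countably additive measures}\label{sec:ca}

By Theorem~\ref{thm:nogo}, a duality in terms of ordinary measures needs some assumption. We first put the assumption on the null and leave the alternative essentially free. We then show in what sense this assumption is necessary. Last, we put the assumption on the alternative and leave the null free.

\subsection{When $\Pcal$ is relatively setwise compact}

Let $\Omega$ be Polish with its Borel sigma algebra, so that $\Mone$ is Polish in the weak topology. A nonempty subset of a Polish space is \emph{analytic} if it is a continuous image of $\N^\N$. Every nonempty Borel set is analytic.

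A \emph{prior} on $\Qcal$ is a Borel probability $\W$ on $\Mone$ that is concentrated on a Borel subset of $\Qcal$. Its mixture $\Q_\W$ satisfies $\E_{\Q_\W}[f]=\int\E_\Q[f]\,\W(d\Q)$ for $f\in\Lcal$. We call $\Qcal$ \emph{closed under mixtures} if it contains every such $\Q_\W$. If $\xi$ is $\W$-integrable, then \eqref{eq:Gamma} and \eqref{eq:numeraire} give the weak duality
\begin{equation}\label{eq:weak}
\Grow_\xi\le\min_{\P\in\Peff}H(\Q_\W\mid\P)-\int\xi\,d\W.
\end{equation}

The setwise topology on $\Mone$ is generated by the maps $\P\mapsto\E_\P[f]$, $f\in\Bb$. By \citet[Theorem~4.7.25]{Bogachev}, relative compactness of $\Pcal$ in this topology is equivalent to each of the following conditions:
\begin{enumerate}
\item[(C1)] $\sup_{\P\in\Pcal}\P(B_n)\to0$ whenever $B_n\downarrow\varnothing$;
\item[(C2)] there is a finite measure $\RR$ such that $\sup_{\P\in\Pcal}\P(B)\to0$ as $\RR(B)\to0$.
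\end{enumerate}
Examples are finite families, and families whose densities depend continuously on a parameter in a compact metric space.

We use two consequences. First, the closed convex hull $\Pbar$ of $\Pcal$ in total variation also satisfies (C2). It is therefore setwise compact, by the theorems of Dunford--Pettis and Mazur, and it is contained in $\Peff$. Second, $\RR$ in (C2) can be taken to be a countable mixture of members of $\Pcal$. Indeed, by the Halmos--Savage lemma some such mixture $\RR'$ dominates $\Pcal$. Every $\P\in\Pcal$ is concentrated on $\{d\RR'/d\RR>0\}$, and on this set $\RR\ll\RR'$.

\begin{theorem}[Strong duality with Bayes mixtures]\label{thm:bayes}
Let $\Omega$ be Polish, $\Pcal$ relatively setwise compact, $\Qcal$ analytic, and $\xi\colon\Qcal\to\R$ Borel measurable. Then
\begin{equation}\label{eq:bayes}
\Grow_\xi=\inf_\W\Bigl(\min_{\P\in\Pbar}H(\Q_\W\mid\P)-\int\xi\,d\W\Bigr),
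\end{equation}
where $\W$ ranges over the priors on $\Qcal$ under which $\xi$ is integrable. It is enough to use priors carried by compact subsets of $\Qcal$, and $\Pbar$ may be replaced by $\Peff$.
\end{theorem}

\begin{corollary}\label{cor:closed}
If, in addition, $\Qcal$ is closed under mixtures, then $\Grow=\inf_{\Q\in\Qcal}\min_{\P\in\Pbar}H(\Q\mid\P)$. In particular, every simple null $\{\P\}$ then satisfies $\Grow=\inf_{\Q\in\Qcal}H(\Q\mid\P)$.
\end{corollary}

The corollary covers all weakly closed convex alternatives. It also covers all alternatives defined by countably many constraints $\E_\Q[g_i]\le a_i$ or $\E_\Q[g_i]\ge a_i$ with $g_i\in\Lcal$. The supremum in $\Grow$ need not be attained; see \citet[Example~4.4]{RLRR}.

The main step of the proof replaces a sequence of e-variables by a single one that does almost as well against \emph{all} laws at once, including laws singular to the null. This is a logarithmic counterpart of a lemma of \citet{Fuglede}; compare \citet[Section~3]{ADS}. The auxiliary variable $Y$ below acts as a shield in the sense of \citet[Theorem~5.4]{RLRR}. There the existence of a shield is a hypothesis, while here we construct one.

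\begin{lemma}\label{lem:fuglede}
Let $\Pcal$ be relatively setwise compact, $f_1,f_2,\ldots\in\Gamma$, and $\eps\in(0,1/2)$. There is $f\in\Gamma$ such that
\[
\E_\Q[f]\ge\liminf_{n\to\infty}\E_\Q[f_n]+\log(1-2\eps)\qquad\text{for every }\Q\in\Mone.
\]
\end{lemma}

\begin{proof}
Let $\RR$ be a countable mixture of members of $\Pcal$ that satisfies (C2). The functions $u_n=e^{f_n/2}$ lie in the unit ball of $L^2(\RR)$. By weak compactness and Mazur's lemma, there are finite convex combinations $v_n$ of $\{u_m:m\ge n\}$ that converge in $L^2(\RR)$ and $\RR$-almost surely. We regard the $v_n$ as functions defined everywhere, and set $v=\liminf_nv_n$ pointwise. Convexity of the square gives $v_n^2\in\Ecal$, and Fatou's lemma gives $v^2\in\Ecal$. Concavity of the logarithm gives
\begin{equation}\label{eq:vn}
\E_\Q[2\log v_n]\ge\inf_{m\ge n}\E_\Q[f_m],\qquad\Q\in\Mone.
\end{equation}

Let $d_n=(v_n-v)^+$ on $\{v<\infty\}$ and $d_n=0$ elsewhere. Then $d_n^2\in\Ecal$ and $d_n\to0$ $\RR$-almost surely. For $\eta>0$ and $\P\in\Pcal$, the Cauchy--Schwarz inequality yields
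\[
\E_\P[d_n]\le\eta+\P(d_n>\eta)^{1/2}.
\]
By (C2), it follows that $\sup_{\P\in\Pcal}\E_\P[d_n]\to0$. Choose $n_1<n_2<\cdots$ with $\sup_{\P\in\Pcal}\E_\P[d_{n_k}]\le2^{-k}$, and define
\[
Y=\sum_{k\ge1}d_{n_k}\in\Ecal,\qquad f=\log\bigl((1-2\eps)v^2+\eps Y+\eps\bigr)\in\Gamma.
\]

Fix $\Q\in\Mone$. We may assume that $\E_\Q[f]<\infty$. Since $1+v+Y$ is at most a constant multiple of $e^f$, the function $\log(1+v+Y)$ is $\Q$-integrable. In particular $Y<\infty$, and hence $d_{n_k}\to0$, $\Q$-almost surely. Now $v_{n_k}\le v+d_{n_k}\le v+Y$ everywhere. The reverse Fatou lemma and \eqref{eq:vn} therefore give
\[
\E_\Q[2\log v]\ge\limsup_k\E_\Q[2\log v_{n_k}]\ge\liminf_n\E_\Q[f_n].
\]
The claim follows from $f\ge2\log v+\log(1-2\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bayes}]
In view of \eqref{eq:weak} and $\Pbar\subseteq\Peff$, it suffices to show the following. For each real $c>\Grow_\xi$, there are $\P\in\Pbar$ and a prior $\W$, carried by a compact subset of $\Qcal$ on which $\xi$ is bounded, such that $H(\Q_\W\mid\P)-\int\xi\,d\W\le c$. The minimum over $\Pbar$ in \eqref{eq:bayes} exists because $H(\Q_\W\mid\cdot)$ is setwise lower semicontinuous.

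For nonempty $A\subseteq\Mone\times\R$, define
\[
V(A)=\sup_{f\in\Gamma}\inf_{(\Q,t)\in A}\bigl(\E_\Q[f]-t\bigr).
\]
This set function is decreasing, and we claim that
\begin{equation}\label{eq:up}
A_n\uparrow A\quad\Longrightarrow\quad V(A_n)\downarrow V(A).
\end{equation}
Let $a<\inf_nV(A_n)$ be real, and choose $f_n\in\Gamma$ with $\E_\Q[f_n]-t\ge a$ on $A_n$. Each point of $A$ lies in $A_n$ for all large $n$. Lemma~\ref{lem:fuglede} thus gives $V(A)\ge a+\log(1-2\eps)$ for every $\eps\in(0,1/2)$, which proves \eqref{eq:up}.

Next we follow the proof of Choquet's capacitability theorem. The graph of $\xi$ is a relatively Borel subset of $\Qcal\times\R$, so it is analytic. Write it as $\phi(\N^\N)$ with $\phi$ continuous. Then $V(\phi(\N^\N))=\Grow_\xi<c$. Using \eqref{eq:up}, choose integers $n_1,n_2,\dots$ successively so that
\[
V(B_k)<c,\qquad\text{where }B_k=\phi\bigl(\{\sigma:\sigma_i\le n_i\text{ for }i\le k\}\bigr).
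\]
The set $B=\phi(\{\sigma:\sigma_i\le n_i\text{ for all }i\})$ is a compact subset of the graph. Every open $U\supseteq B$ contains some $B_k$. Otherwise there would be sequences $\sigma^{(k)}$ with $\sigma^{(k)}_i\le n_i$ for $i\le k$ and $\phi(\sigma^{(k)})\notin U$. A diagonal subsequence would converge to some $\sigma$ with $\phi(\sigma)\in B\setminus U$.

For $f\in\Gamma\cap C_b$, the set $\{(\Q,t):\E_\Q[f]-t>c\}$ is open. It contains no $B_k$, because $V(B_k)<c$, and so it does not contain $B$. Any $f\in C_b$ belongs to $\Gamma$ after subtraction of $\log\max_{\P\in\Pbar}\E_\P[e^f]$. We conclude that
\begin{equation}\label{eq:compact}
\min_{(\Q,t)\in B}\bigl(\E_\Q[f]-t\bigr)-\log\max_{\P\in\Pbar}\E_\P[e^f]\le c,\qquad f\in C_b.
\end{equation}

Let $K$ be the product of the weakly compact set of probabilities $\pi$ on $B$ with the setwise compact set $\Pbar$. Lemma~\ref{lem:minimax} applies on $C_b\times K$ to
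\[
F(f,(\pi,\P))=\int_B\bigl(\E_\Q[f]-t\bigr)\,\pi(d\Q,dt)-\log\E_\P[e^f].
\]
By \eqref{eq:compact}, some $(\pi,\P)$ has $\sup_{f\in C_b}F(f,(\pi,\P))\le c$. Let $\W$ be the first marginal of $\pi$. It is carried by the projection of $B$, a compact subset of $\Qcal$ on which $\xi$ is bounded. Since $t=\xi(\Q)$ on $B$, the Donsker--Varadhan formula identifies the last supremum as $H(\Q_\W\mid\P)-\int\xi\,d\W$.
\end{proof}

\subsection{When $\Pcal$ is not relatively setwise compact}

We continue to assume that $\Omega$ is Polish. Say that a null has the \emph{mixture duality property} if
\[
\Grow=\inf_\W\min_{\P\in\Peff}H(\Q_\W\mid\P)
\]
for every Borel alternative $\Qcal$, where $\W$ ranges over the priors on $\Qcal$.

\begin{theorem}\label{thm:converse}
Suppose that every member of $\Pcal$ is atomless. Then $\Pcal$ is relatively setwise compact if and only if every nonempty subfamily of $\Pcal$ has the mixture duality property.
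\end{theorem}

The following lemma gives a criterion for an infinite duality gap. To state it, let $r_k=2^{4^k}$ for $k\ge1$. Consider all tuples of pairwise disjoint, nonempty, finite intervals of $\N$ whose number of entries is one of the $r_k$. There are countably many, and we list them as $(I_{j,1},\dots,I_{j,m_j})$, $j\ge1$.

\begin{lemma}\label{lem:gap}
Let $\Pcal$ be dominated by $\RR\in\Mone$. Suppose that there are pairwise disjoint Borel sets $A_{j,i}$, for $j\ge1$ and $i\le m_j$, and constants $\delta>0$ and $M<\infty$, such that
\begin{enumerate}
\item[(a)] for each $j$, some $\P\in\Pcal$ has $\P(\bigcup_iA_{j,i})\ge\delta$;
\item[(b)] $\sum_jm_j\max_i\P(A_{j,i})\le M$ for every $\P\in\Pcal$.
\end{enumerate}
Then there is a Borel alternative $\Qcal$, dominated by $\RR$ and closed under mixtures, such that $\Grow\le\log(1/\delta)$ although $H(\Q\mid\P)=\infty$ for all $\Q\in\Qcal$ and $\P\in\Peff$.
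\end{lemma}

\begin{proof}
For $n\in\N$, let $Z_n=\sum_j\sum_{i:\,n\in I_{j,i}}m_j\1_{A_{j,i}}$. Each inner sum has at most one term, so (b) gives $(1+Z_n)/(1+M)\in\Ecal$. Define
\[
\Qcal=\bigl\{\Q\in\Mone:\Q\ll\RR,\ \E_\Q[\log(1+Z_n)]\to\infty\bigr\}.
\]
This set is Borel, since absolute continuity can be checked by the $\eps$--$\delta$ criterion on a countable generating algebra. It is closed under mixtures by Fatou's lemma. Each member has $\Grow(\Q)=\infty$, and so by \eqref{eq:numeraire} has infinite entropy relative to all of $\Peff$.

Fix $X\in\Ecal$. Call an interval $I$ \emph{$k$-good} if $I=I_{j,i}$ for some $(j,i)$ with
\[
m_j=r_k,\qquad\RR\bigl(A_{j,i}\cap\{X\le1/\delta\}\bigr)>0.
\]
Any $r_k$ pairwise disjoint, nonempty, finite intervals form one of the listed tuples. At least one of them is $k$-good, since otherwise (a) would give $\E_\P[X]>1$ for some $\P\in\Pcal$. Hence, for each $k$, the left endpoints of the finite intervals that are not $k$-good are bounded.

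We can therefore choose $N_1<N_2<\cdots$ such that $[N_k,N_{k+1})$ is $k$-good for every $k$. Let $B_k=A_{j,i}\cap\{X\le1/\delta\}$ be a set that witnesses this, and put $\Q=\sum_k2^{-k}\RR(\,\cdot\mid B_k)$. For $n\in[N_k,N_{k+1})$ we have $Z_n=r_k$ on $B_k$, so
\[
\E_\Q[\log(1+Z_n)]\ge2^{-k}\log r_k=2^k\log2.
\]
Thus $\Q\in\Qcal$, which also shows that $\Qcal$ is nonempty. Since $\E_\Q[\log X]\le\log(1/\delta)$ and $X$ was arbitrary, $\Grow\le\log(1/\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Relative compactness passes to subfamilies, so one implication is contained in Theorem~\ref{thm:bayes}.

Suppose that (C1) fails. Then there are $\delta>0$ and $B_n\downarrow\varnothing$ with $\sup_{\P\in\Pcal}\P(B_n)>2\delta$ for all $n$. Taking successive differences along a sparse enough subsequence, we obtain disjoint sets $D_l$ and laws $\S_l\in\Pcal$ with $\S_l(D_l)>2\delta$. Let $\mu\in\ba_1$ be a weak-$*$ cluster point of $(\S_l)$.

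We recursively choose $l_1<l_2<\cdots$ and sets $A_{j,i}$, writing $\P_j=\S_{l_j}$ and $A_j=D_{l_j}$. At stage $j$, use the cluster point property to choose $l_j$, larger than the earlier indices, with
\[
\P_j(A_{h,i})\le\mu(A_{h,i})+2^{-h}/m_h\qquad\text{for all }h<j\text{ and }i\le m_h.
\]
By Lyapunov's convexity theorem, $A_j$ can be partitioned into $2m_j$ Borel sets that have equal mass under each of the atomless laws $\P_1,\dots,\P_j$. Let $A_{j,1},\dots,A_{j,m_j}$ be the $m_j$ pieces of smallest $\mu$-mass. Then $\mu(A_{j,i})\le\mu(A_j)/m_j$.

We have $\P_j(\bigcup_iA_{j,i})=\P_j(A_j)/2>\delta$. Moreover, for every $j$,
\[
\sum_hm_h\max_i\P_j(A_{h,i})\le\sum_{h<j}\bigl(\mu(A_h)+2^{-h}\bigr)+\frac12\sum_{h\ge j}\P_j(A_h)\le3.
\]
Lemma~\ref{lem:gap} applies to the subfamily $\{\P_j:j\ge1\}$ with $\RR=\sum_j2^{-j}\P_j$. This subfamily therefore lacks the mixture duality property.
\end{proof}

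\subsection{When $\Qcal$ is dominated and its divergences are finite}

Here $(\Omega,\mathcal F)$ is again arbitrary. The argument uses compactness on the side of the e-variables. A related strategy appears in the work of \citet{BackhoffFontbona} on robust utility maximization.

\begin{theorem}\label{thm:dominated}
Let $\Pcal$ and $\xi\colon\Qcal\to\R$ be arbitrary. Suppose that $\Qcal$ is dominated by a $\sigma$-finite measure and that $\Grow(\Q)<\infty$ for each $\Q\in\Qcal$. Then
\begin{equation}\label{eq:dominated}
\max_{X\in\Ecal}\inf_{\Q\in\Qcal}\bigl(\E_\Q[\log X]-\xi(\Q)\bigr)
=\inf\Bigl\{\min_{\P\in\Peff}H\Bigl(\sum_iw_i\Q_i\Bigm|\P\Bigr)-\sum_iw_i\xi(\Q_i)\Bigr\},
\end{equation}
where the infimum is over finite convex combinations of members $\Q_i$ of $\Qcal$. In particular, a GROW e-variable exists, and for convex $\Qcal$ we have $\Grow=\inf_{\Q\in\Qcal}\min_{\P\in\Peff}H(\Q\mid\P)$.
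\end{theorem}

For a simple null and $\xi(\Q)=\Grow(\Q)$, this is a form of the classical redundancy--capacity identity; see \citet{Haussler}.

\begin{proof}
Let $c<\infty$ be the right-hand side of \eqref{eq:dominated}. As in \eqref{eq:weak}, we have $\Grow_\xi\le c$, so we may assume that $c$ is real. By \eqref{eq:numeraire}, each $\Q\in\Qcal$ has $H(\Q\mid\P_\Q)<\infty$ for some $\P_\Q\in\Peff$. With $L=d\Q/d\P_\Q$, every $X\in\Ecal$ satisfies
\[
\E_\Q[X/L]\le1,\qquad\log^+X\le\log^+(X/L)+\log^+L\quad\Q\text{-a.s.}
\]
Hence $\{\log^+X:X\in\Ecal\}$ is uniformly integrable under $\Q$.

By the Halmos--Savage lemma, some sequence $(\Q^{(i)})$ in $\Qcal$ has the same common null sets as $\Qcal$. Then $\RR=\sum_i2^{-i}\P_{\Q^{(i)}}$ lies in $\Peff$ and dominates $\Qcal$. For $\Q\in\Qcal$ and real $a<c$, let $U(\Q,a)\subseteq L^2(\RR)$ consist of the classes of those $\sqrt X$ with
\[
X\in\Ecal,\qquad\E_\Q[\log X]\ge\xi(\Q)+a.
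\]
This set lies in the unit ball. It is convex, because the square is convex and the logarithm is concave. It is also norm closed. Indeed, if $\sqrt{X_n}\in U(\Q,a)$ converge in $L^2(\RR)$, pass to an $\RR$-almost surely convergent subsequence and put $X=\liminf_nX_n\in\Ecal$. Fatou's lemma and uniform integrability give $\E_\Q[\log X]\ge\limsup_n\E_\Q[\log X_n]$. So each $U(\Q,a)$ is weakly compact.

Given $\Q_1,\dots,\Q_m\in\Qcal$, apply Lemma~\ref{lem:minimax} to $\Gamma$ and the simplex of weights $w$. Together with \eqref{eq:numeraire}, this gives
\[
\sup_{f\in\Gamma}\min_i\bigl(\E_{\Q_i}[f]-\xi(\Q_i)\bigr)=\min_w\Bigl(\Grow\Bigl(\sum_iw_i\Q_i\Bigr)-\sum_iw_i\xi(\Q_i)\Bigr)\ge c.
\]
The sets $U(\Q,a)$ thus have the finite intersection property, and so they have a common element $\sqrt X$ with $X\in\Ecal$. Since $\RR$ dominates $\Qcal$, the value $\E_\Q[\log X]$ does not depend on the representative. Hence $\E_\Q[\log X]-\xi(\Q)\ge c$ for every $\Q\in\Qcal$.
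\end{proof}

\section{Additional examples}\label{sec:examples}

\subsection{Finitely additive measures cannot represent $\Grow$}\label{sec:nogo}

The proof of Theorem~\ref{thm:nogo} places the interval construction of Lemma~\ref{lem:gap} on a tree. The tree structure forces every admissible finitely additive alternative to be an ordinary mixture.

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Identify $\Omega$ with $\bigcup_{k\ge1}L_k$, where $L_k$ is the set of strictly increasing tuples $s=(s_0,\dots,s_k)$ in $\N$. Let $\Sigma$ be the set of strictly increasing sequences $\sigma=(\sigma_0,\sigma_1,\dots)$ in $\N$. With $r_k=2^{4^k}$, define
\[
\Q_\sigma=\sum_{k\ge1}2^{-k}\delta_{(\sigma_0,\dots,\sigma_k)},\qquad
Z_n(s)=r_k\1_{\{s_{k-1}\le n<s_k\}}\quad\text{for }s\in L_k.
\]
Put $\Qcal=\{\Q_\sigma:\sigma\in\Sigma\}$ and $\Pcal_0=\{\P\in\Mone:\E_\P[Z_n]\le1\text{ for all }n\}$.

\smallskip\noindent\emph{Step 1: $\Grow(\Pcal_0,\Qcal)=0$.}
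The null $\Pcal_0$ contains the uniform law on any $r_k$ points of $L_k$ whose intervals $[s_{k-1},s_k)$ are pairwise disjoint. An e-variable $X$ cannot exceed $1$ at all of these points. So, for each $k$, the coordinate $s_{k-1}$ is bounded on $\{s\in L_k:X(s)>1\}$. If $\sigma$ grows fast enough, then $X\le1$ on the support of $\Q_\sigma$.

\smallskip\noindent\emph{Step 2: every mixture $\Q$ of the $\Q_\sigma$ has $\Grow(\Pcal_0,\{\Q\})=\infty$.}
If $\sigma_{k-1}\le n<\sigma_k$, then $\E_{\Q_\sigma}[\log(1+Z_n)]\ge2^k\log2$. By Fatou's lemma, $\E_\Q[\log(1+Z_n)]\to\infty$. Each $(1+Z_n)/2$ is an e-variable for $\Pcal_0$, which gives the claim.

\smallskip\noindent\emph{Step 3: if \eqref{eq:nogo} holds and $\nu\in\widehat\Qcal$, then}
\begin{equation}\label{eq:effective}
\sup_N\nu(f\wedge N)\ge\inf_{\Q\in\Qcal}\E_\Q[f]\qquad\text{for all real-valued }f\in\Lcal.
\end{equation}
We may assume that $f\ge0$ and that the left-hand side, call it $m$, is finite. For $h\in\Bb$, the functions $e^{h-f\wedge N}$ converge uniformly to $e^{h-f}$. Jensen's inequality therefore gives $\nu(e^{h-f})\ge e^{\nu(h)-m}$. In particular, $z=\nu(e^{-f})>0$. Define $\mu\in\ba_1$ by $\mu(g)=\nu(ge^{-f})/z$. The same inequality shows that $H_b(\nu\mid\mu)\le m+\log z$.

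Fix $z'\in(0,z)$ and let $\Pcal=\{\P\in\Mone:\E_\P[z'e^f]\le1\}$. Since $\Mone$ is weak-$*$ dense in $\ba_1$, there is a net $\RR_\alpha\to\nu$ in $\Mone$. Put $z_\alpha=\E_{\RR_\alpha}[e^{-f}]$ and $d\P_\alpha=z_\alpha^{-1}e^{-f}d\RR_\alpha$. Then $z_\alpha\to z$ and $\P_\alpha\to\mu$. Also $\E_{\P_\alpha}[z'e^f]=z'/z_\alpha\le1$ eventually. So $\Pcal$ is nonempty and $\mu\in\costar(\Pcal)$. As $z'e^f$ is an e-variable for $\Pcal$, \eqref{eq:nogo} yields
\[
\inf_{\Q\in\Qcal}\E_\Q[f]+\log z'\le\Grow(\Pcal,\Qcal)\le H_b(\nu\mid\mu)\le m+\log z.
\]
Letting $z'\uparrow z$ proves \eqref{eq:effective}.

\smallskip\noindent\emph{Step 4: every $\nu\in\ba_1$ satisfying \eqref{eq:effective} is a mixture of the $\Q_\sigma$.}
If $f\in\Bb$ has the same expectation under all $\Q_\sigma$, then $\nu(f)$ equals this value, by \eqref{eq:effective} for $\pm f$. For $s\in L_k$ and $l>k$, let $D_l(s)$ be the set of extensions of $s$ in $L_l$. We obtain
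\begin{equation}\label{eq:consistent}
\nu(L_k)=2^{-k},\qquad 2^l\nu(D_l(s))=2^k\nu(\{s\}).
\end{equation}
Fix $k$, enumerate $L_k$ as $s^1,s^2,\dots$, and put $g=\sum_{i\ge1}2^{k+i}\1_{D_{k+i}(s^i)}$. The summands live on different levels, so $g$ is real-valued. Each $\sigma$ extends exactly one $s^i$, so $\E_{\Q_\sigma}[g]=1$. By finite additivity, the levels above $k+j$ have total $\nu$-mass $2^{-k-j}$. Hence \eqref{eq:consistent} gives
\[
\nu(g\wedge N)\le2^k\sum_{i\le j}\nu(\{s^i\})+N2^{-k-j}.
\]
Letting $j\to\infty$ and then using \eqref{eq:effective}, we find that $\sum_{s\in L_k}\nu(\{s\})\ge2^{-k}$ for every $k$. So the point masses of $\nu$ sum to one, and $\nu\in\Mone$. By \eqref{eq:consistent}, the laws $s\mapsto2^k\nu(\{s\})$ on $L_k$ are consistent. Kolmogorov's extension theorem provides a probability $\pi$ on $\Sigma$ with these marginals, and $\nu=\int\Q_\sigma\,\pi(d\sigma)$.

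\smallskip
To prove (a), suppose that \eqref{eq:nogo} holds. By Steps 2--4, every $\nu\in\widehat\Qcal$ lies in $\Mone$ and has $\Grow(\Pcal_0,\{\nu\})=\infty$. For $\nu\in\Mone$, this value equals $\min_{\mu\in\costar(\Pcal_0)}H_b(\nu\mid\mu)$, by \eqref{eq:numeraire} and \citet[Corollary~3.6]{RLRR}. The right-hand side of \eqref{eq:nogo} is thus infinite for $\Pcal_0$, contradicting Step~1.

To prove (b), suppose that such assignments exist, and let $\nu\in\widehat\Qcal$. Now $\nu$ is countably additive, and so is the measure $\mu$ in Step~3. That step goes through with the null $\{\mu\}$ and its e-variable $ze^f$. Hence $\nu$ is again a mixture of the $\Q_\sigma$. The assumed identity for the pair $(\Pcal_0,\{\nu\})$, together with Step~2, gives $H(\nu\mid\P)=\infty$ for all $\P\in\widehat{\Pcal_0}$. The identity for $(\Pcal_0,\Qcal)$ then contradicts Step~1.
\end{proof}

\subsection{The Gaussian location null needs a bounded parameter set}

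In this example there is no need to pass to a subfamily of the null.

\begin{example}
Let $\Pcal=\{N(\theta,1):\theta\in\Theta\}$ with $\varnothing\ne\Theta\subseteq\R$. If $\Theta$ is bounded, then $\Pcal$ is relatively compact in total variation, and Theorem~\ref{thm:bayes} applies.

If $\Theta$ is unbounded, choose $\theta_j\in\Theta$ such that the intervals $A_j=[\theta_j,\theta_j+1)$ are disjoint. Cut $A_j$ into $m_j$ intervals $A_{j,i}$ of equal length. Condition (a) of Lemma~\ref{lem:gap} holds with $\delta=1/3$. With $\varphi$ the standard normal density, the sum in condition (b) for $N(\theta,1)$ is at most
\[
\sum_j\sup_{x\in A_j}\varphi(x-\theta)\le\int_\R\sup_{|u|\le1}\varphi(x+u)\,dx=1+2\varphi(0).
\]
So there is a Borel family of Lebesgue densities, closed under mixtures, for which $\Grow\le\log3$ although $\Grow(\Q)=\infty$ for every member. Thus $\Pcal$ has the mixture duality property if and only if $\Theta$ is bounded. The example also shows that the finiteness assumption in Theorem~\ref{thm:dominated} cannot be removed, even if all priors are allowed.
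\end{example}

\subsection{Mixtures, measurability and domination all matter}

Let $\mathsf U$ be the uniform law on $[0,1]$.

\begin{example}[Convexity is not enough in Corollary~\ref{cor:closed}]
In Examples~4.3 and~5.2 of \citet{RLRR}, the null is $\{\mathsf U\}$, the alternative is convex, and $\Grow=0<\inf_{\Q\in\Qcal}H(\Q\mid\mathsf U)$. The first alternative contains all point masses. The second contains all densities of infinite entropy, hence all translates modulo one of any such density. In both cases a uniform prior gives $\Q_\W=\mathsf U$, so \eqref{eq:bayes} returns the correct value $0$.
\end{example}

\begin{example}[Theorem~\ref{thm:bayes} fails for arbitrary $\Qcal$]
Let $B\subseteq[0,1]$ have inner Lebesgue measure $0$ and outer measure $1$. Take $\Pcal=\{\mathsf U\}$ and $\Qcal=\{\delta_x:x\in B\}$. For $X\in\Ecal$, the set $\{X\le1\}$ has positive measure and so meets $B$. Hence $\Grow=0$. Every $\Q_\W$ is carried by a Borel subset of $B$, so $H(\Q_\W\mid\mathsf U)=\infty$.
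\end{example}

\begin{example}[Theorem~\ref{thm:dominated} fails without domination]
Let $\Omega=[0,1]\cup\{2\}$, and let $A\subseteq[0,1]$ be analytic but not Borel. Take
\[
\Pcal=\{\delta_x:x\in[0,1]\setminus A\}\cup\{(\delta_x+\delta_2)/2:x\in[0,1]\},\qquad\Qcal=\{\delta_x:x\in A\}.
\]
All e-variables are bounded by $2$. Each $\Q_\W$ is carried by a Borel set $B\subseteq A$, and $2\cdot\1_B\in\Ecal$. So $\Grow(\Q_\W)=\log2$ for every prior. For $X\in\Ecal$, however, $\{x\in[0,1]:X(x)>1\}$ is a Borel subset of $A$, hence a proper one. Thus $\Grow=0$. For counterexamples built on analytic sets in a sequential setting, see \citet[Appendix~A.3]{DS}.
\end{example}

\section{Summary}

Theorems~\ref{thm:main} and~\ref{thm:offset} remove the boundedness restrictions from the duality of \citet{RLRR}, for all hypotheses and all real offsets. The dual objects are previsions, and Theorem~\ref{thm:nogo} shows that the natural candidates built from finitely or countably additive measures cannot take their place. For relatively setwise compact nulls on a Polish space, Theorem~\ref{thm:bayes} gives a duality with Bayes mixtures against every analytic alternative. Theorem~\ref{thm:dominated} gives a duality with finite mixtures, and an optimal e-variable, for dominated alternatives with finite divergences. The converse in Theorem~\ref{thm:converse} concerns atomless nulls together with their subfamilies. We have not characterized the mixture duality property for a single arbitrary null.

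\appendix

\section{Proofs for Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Proposition~\ref{prop:envelope}]
For real $c$, the set $\{H>c\}$ is the union over $f\in\Lcal$ of the open sets on which $\mu(e^f)<\infty$ and $\nu(f)-\log\mu(e^f)>c$. This gives lower semicontinuity. On $\Mone\times\Mone$, monotone convergence along $f\wedge N$ reduces the supremum to $\Bb$, where it is the Donsker--Varadhan formula.

Suppose that $h=H(\nu\mid\mu)<\infty$. Fix finite sets $A,B$ of nonnegative functions in $\Lcal$, each containing the constant $1$. We will find $\Q_\eta,\P_\eta\in\Mone$ such that, as $\eta\downarrow0$,
\begin{equation}\label{eq:recovery}
\E_{\Q_\eta}[f]\to\nu(f)\ \ (f\in A),\qquad\E_{\P_\eta}[g]\to\mu(g)\ \ (g\in B),\qquad\limsup H(\Q_\eta\mid\P_\eta)\le h.
\end{equation}
Together with lower semicontinuity, this produces the required net. Set
\[
A_0=\{f\in A:\nu(f)<\infty\},\quad B_0=\{g\in B:\mu(g)<\infty\},\quad
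G=\sum_{g\in B_0}g,\quad F=\log G+\sum_{f\in A_0}f.
\]
Then $F,G\ge1$ and $\mu(G)<\infty$. Also $\nu(F)<\infty$, since $\nu(\log G)\le h+\log\mu(G)$. If $\psi_1,\psi_2\in\Lcal$ satisfy $\psi_1\le\psi_2$ on $\{F<\infty\}$, then $\psi_1\le\psi_2+\eta F$ everywhere for all $\eta>0$, and so $\nu(\psi_1)\le\nu(\psi_2)$. The same observation applies to $\mu$ and $G$.

We first match the finite coordinates. On $\Mplus\times\Mplus$, relative entropy is positively homogeneous and subadditive, and $H(\RR\mid\S)\ge\RR(\Omega)-\S(\Omega)$. Let $D$ be the convex cone of vectors
\[
(x,z,y)=\Bigl(\bigl(\textstyle\int f\,d\RR\bigr)_{f\in A_0},\ \bigl(\int g\,d\S\bigr)_{g\in B_0},\ y\Bigr),
\]
where $\RR,\S\in\Mplus$, $\int F\,d\RR+\int G\,d\S<\infty$, and $H(\RR\mid\S)\le y<\infty$. We claim that $p=((\nu(f))_{f\in A_0},(\mu(g))_{g\in B_0},h)$ lies in the closure of $D$.

If not, some linear form $\sum_fa_fx_f-\sum_gb_gz_g-\beta y$ is nonpositive on $D$ and positive at $p$. Necessarily $\beta\ge0$. The form $x_1-z_1-y$, whose index $1$ denotes the constant function, is also nonpositive on $D$. After adding a small multiple of it and rescaling, we may assume that $\beta=1$. Let $u=\sum_fa_ff$ on $\{F<\infty\}$. Let $v=\sum_gb_gg$ on $\{G<\infty\}$, and $v=0$ elsewhere. The pairs $(\RR,\S)=(0,\delta_\omega)$ show that $v\ge0$. The pairs $(e^{u(\omega)-1}\delta_\omega,\delta_\omega)$ show that $e^{u-1}\le v$ on $\{F<\infty\}$. Apply the observation above, after moving terms with negative coefficients to the other side. This gives $\mu(v)=\sum_gb_g\mu(g)$ and, for every $\eta>0$,
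\[
\sum_fa_f\nu(f)\le1+\nu\bigl(\log(v+\eta)\bigr)\le1+h+\log\bigl(\mu(v)+\eta\bigr)\le h+\mu(v)+\eta.
\]
So the form is nonpositive at $p$, a contradiction.

Choose $(\RR,\S,y)$ whose vector is within $\eta$ of $p$. We now match the infinite coordinates. For $g\in B\setminus B_0$, monotonicity of $\mu$ provides $\omega$ with $g(\omega)>G(\omega)/\eta^2$. Add $(0,\eta\delta_\omega/G(\omega))$ to $(\RR,\S)$. For $f\in A\setminus A_0$, there is likewise $\omega$ with $f(\omega)>F(\omega)/\eta^2$. Add $(r\delta_\omega,r\delta_\omega/G(\omega))$, where $r=\eta/F(\omega)$.

Each addition makes the integral in question exceed $1/\eta$, and changes each finite coordinate by at most $\eta$. By subadditivity it raises the entropy by at most $\eta$, since $r\log G(\omega)\le\eta$. The total masses $a,b$ of the resulting measures $\RR,\S$ tend to one as $\eta\downarrow0$. Because $H(\RR/a\mid\S/b)=H(\RR\mid\S)/a+\log(b/a)$, the laws $\Q_\eta=\RR/a$ and $\P_\eta=\S/b$ satisfy \eqref{eq:recovery}.

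Finally, the inequality $f\le c-1+e^{f-c}$ with $c=\log\nu(e^f)$ shows that $H(\nu\mid\nu)=0$ for every $\nu\in\pv$. By the case just treated, $\Mone$ is dense in $\pv$. If $H(\nu\mid\mu)=\infty$, then any net in $\Mone\times\Mone$ converging to $(\nu,\mu)$ will do, by lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:minimax}]
The minima exist by compactness and lower semicontinuity, and the inequality ``$\le$'' is clear. Let $c$ be a real number below the right-hand side. The open sets $\{F(f,\cdot)>c\}$ cover $K$, so there are $f_1,\dots,f_m$ with $\max_iF(f_i,\cdot)>c$ on $K$. Let $b\in\R$ be a common lower bound of the functions $F(f_i,\cdot)$. By (i), the set
\[
D=\{y\in\R^m:\text{there is }\kappa\in K\text{ with }y_i\ge F(f_i,\kappa)\text{ for all }i\}
\]
is convex. It is disjoint from $(-\infty,c)^m$. Separation gives a probability vector $w$ with $w\cdot y\ge c$ on $D$; if $D$ is empty, any $w$ will do. For $\eta\in(0,1)$, the weights $w_i^\eta=(1-\eta)w_i+\eta/m$ are strictly positive, and
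\[
\sum_iw_i^\eta F(f_i,\kappa)\ge(1-\eta)c+\eta b,\qquad\kappa\in K.
\]
Indeed, either the vector $(F(f_i,\kappa))_i$ is finite and lies in $D$, or the left-hand side is infinite. By (ii), $\sup_f\min_\kappa F(f,\kappa)\ge(1-\eta)c+\eta b$. Letting $\eta\downarrow0$ and then increasing $c$ completes the proof.
\end{proof}

\end{document}
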